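\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rot}{\nabla\times}
\newcommand{\ddiv}{\nabla\cdot}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bV}{\mathbf{V}}
\def\debproof{\noindent{\bf Proof.} }
\def\finproof{\hfill{\small$\Box$}\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Magnetically Silent Dipoles and the Symmetry of the Conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A current dipole inside a conductor is magnetically silent if it produces no
magnetic field outside. It has been known since 1973 that this happens when the
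conductor is a body of revolution about the line of the dipole. We prove the
converse for every bounded homogeneous conductor with Lipschitz boundary and
connected exterior, both in the quasi-static model of magnetoencephalography and
in the eddy current model at any frequency. The result extends to spherically or
horizontally layered conductivities inside an arbitrary outer surface. It gives
the rank of the response matrix at every point of a homogeneous conductor, and
the directions in which exterior coils can drive a current there. We also show
that the converse fails for general two-phase conductors, and that two dipoles
at different points of a smooth homogeneous conductor can have the same nonzero
exterior field.
\end{abstract}

\bigskip
\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35R30,
35N25, 35Q61, 92C55}

\section{Introduction}

In magnetoencephalography and magnetocardiography, currents inside the body are
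inferred from the magnetic field in the surrounding air. The elementary source
is a current dipole. The sensors record its field together with that of the
ohmic return current, and the two contributions may cancel exactly. Such a
dipole is called silent.

A radial dipole in a ball is the classical example \cite{BM,Sarvas}. Grynszpan
and Geselowitz \cite{GG} showed that the cancellation takes place in every
axially symmetric configuration. The converse question is whether a conductor
without this symmetry can hide a dipole. It is of particular interest for a
homogeneous conductor of arbitrary shape, which is a standard model of the head
\cite{HS}. The field of a dipole has been expanded analytically in ellipsoids
\cite{DK}, and computations on anatomical models show that the weakest
orientation gives a small but nonzero signal \cite{AHBH}. We know of no earlier
result that decides the question for general shapes. The uniqueness theorem for
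dipoles in \cite{ACV} does not apply, since it uses electric data on the
boundary.

We answer the question in this paper. A dipole with real moment in a homogeneous
conductor is silent if and only if the conductor is a body of revolution about
the line that carries the dipole. An elliptically polarized dipole is silent only
at the center of a ball. The boundary need only be Lipschitz. No convexity,
genericity, or closeness to a ball is assumed, and the frequency is arbitrary.

The starting point is that the field $H$ of a silent source solves a vector
Dirichlet problem and is divergence free. At zero frequency this underlies the
description of the null space of the Biot--Savart operator by Hauer, K\"uhn and
Potthast \cite{HKP}. For a dipole of moment $p$ at $z$ we then consider
$p\cdot H$ and $(x-z)\cdot H$. Scalars of this kind are classical in planar and
spherical geometry \cite{Sarvas}. Here they are used in an arbitrary domain.
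Neither is singular at $z$, so both vanish, and the divergence condition turns
this into a symmetry of the support of $H$. The conclusion is similar in spirit
to the characterization of balls by the mean value property \cite{ES}.

Two further results mark the limits of this rigidity. They rest on a link between
silent sources and quadrature domains. First, there are smooth homogeneous
conductors in which the magnetic field of a single dipole, although nonzero, does
not determine its position. Second, a conductor with two conductivities can hide
a dipole without being a body of revolution about its line.

Section 2 sets up the equations and recalls why symmetry implies silence. The
converse is proved in Section 3, along with a lower bound on the signal.
Section 4 draws the consequences for sensor arrays and for excitation by coils.
The two counterexamples are constructed in Section 5, and Section 6 lists what
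remains open.

\section{The Field of an Interior Source}

Let $D\subset\RR^3$ be a bounded connected open set with Lipschitz boundary, and
suppose that $D^e=\RR^3\setminus\overline D$ is connected. The conductivity
$\sigma$ is measurable in $D$ and lies between two positive constants. We write
$\varrho=1/\sigma$. The exterior is insulating, the permeability is $\mu_0$
everywhere, and $k=\omega\mu_0\ge0$, where $\omega$ is the frequency.

A source is a vector distribution $J$ with compact support in $D$ such that
$\sigma$ is locally constant near $\supp J$. A dipole is a source
$J=p\,\delta_z$ with $p\in\CC^3\setminus\{0\}$. The fields satisfy
\begin{equation}\label{eddy}
\rot H=\sigma\chi_DE+J,\qquad \rot E=\ii kH,\qquad \ddiv H=0
\qquad\mbox{in }\RR^3,
\end{equation}
and decay at infinity. The quasi-static model is the case $k=0$. Dot products
and the pairing $\langle\cdot,\cdot\rangle$ are bilinear throughout.

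We use the standard $H$-formulation of \eqref{eddy}, see \cite{AV}. Let
$$
\bV=\{v\in L^2(\RR^3)^3:\ \rot v\in L^2(\RR^3)^3,\ \rot v=0\mbox{ in }D^e\}.
$$

\begin{definition}\label{D:field}
The field of $J$ is a distribution $H$ such that $H$ and $\rot H$ are square
integrable outside every neighborhood of $\supp J$, $\ddiv H=0$ in $\RR^3$,
$\rot H=0$ in $D^e$, and
\begin{equation}\label{weak}
\langle\varrho(\rot H-J),\rot v\rangle_D=\ii k\langle H,v\rangle
\end{equation}
for all $v\in\bV$ that are smooth near $\supp J$. The source is silent if $H=0$
in $D^e$.
\end{definition}

Since its curl and divergence are locally square integrable there, $H$ belongs to
$H^1_{\rm loc}(\RR^3\setminus\supp J)^3$. It is harmonic in $D^e$, so a source is
silent as soon as $H$ vanishes on a nonempty open subset of $D^e$. In every open
subset of $D$ where $\sigma$ is constant, \eqref{weak} gives
\begin{equation}\label{helm}
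(\Delta+\ii k\sigma)H=-\rot J .
\end{equation}

\begin{lem}\label{L:exist}
Every source has exactly one field.
\end{lem}

\debproof
Let $\bV_0$ consist of the divergence free elements of $\bV$. By the Sobolev
inequality,
$\|v\|_{L^2}\le C\|\rot v\|_{L^{6/5}}\le C'\|\rot v\|_{L^2(D)}$ on $\bV_0$. Put
$$
a(w,v)=\int_D\varrho\,\rot w\cdot\rot v-\ii k\int_{\RR^3}w\cdot v .
$$
Then $\operatorname{Re}a(v,\bar v)$ is coercive on $\bV_0$.

By superposition we may suppose that $\sigma=\sigma_0$ in a neighborhood of
$\supp J$. Let $\zeta$ be a smooth cut-off supported in that neighborhood and
equal to one near $\supp J$. Let $A$ be the convolution of $J$ with a fundamental
solution of $-\Delta-\ii k\sigma_0$. Then
$(-\Delta-\ii k\sigma_0)(\zeta A)=J+R$ with $R\in C_c^\infty(D)^3$. The
distribution $H^s=\rot(\zeta A)$ satisfies
$$
\rot H^s-J-R=\nabla\ddiv(\zeta A)+\ii k\sigma_0\zeta A,
$$
so \eqref{weak} holds for $H^s$ and the source $J+R$. The Lax--Milgram lemma
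provides $H^r\in\bV_0$ with $a(H^r,v)=-\int_D\varrho R\cdot\rot v$ for
$v\in\bV_0$. Both sides vanish when $v$ is a square integrable gradient, so the
identity holds on $\bV$. Hence $H^s+H^r$ is a field of $J$.

The difference $H$ of two fields of $J$ is smooth near $\supp J$ by \eqref{helm},
and so belongs to $\bV_0$. Testing with $\overline H$ gives $H=0$.
\finproof

We call $J$ symmetric about a line $\ell$ if it is invariant under the reflection
in every plane that contains $\ell$. A dipole located on $\ell$ and directed along
$\ell$ has this property. The next lemma is the theorem of \cite{GG}, whose proof
we recall in the present setting.

\begin{lem}\label{L:GG}
If $D$ and $\sigma$ are invariant under the rotations about $\ell$, then every
source symmetric about $\ell$ is silent.
\end{lem}

\debproof
Place the origin on $\ell$ and let $T$ be the reflection in a plane containing
$\ell$. By uniqueness, $H(x)=-TH(Tx)$. Thus, outside a large ball centered at the
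origin, $H$ is azimuthal and its azimuthal component is constant on each circle
about $\ell$. This region is simply connected and $H$ is curl free there, so the
circulation along each such circle is zero. Therefore $H$ vanishes outside the
ball, and hence in $D^e$.
\finproof

\section{Characterization of the Silent Dipoles}

\subsection{Vanishing Components}

We shall use the vector fields
\begin{equation}\label{xi}
\xi(x)=\alpha x+b,\qquad \alpha\in\CC,\quad b\in\CC^3 .
\end{equation}
They are curl free. Moreover, since $\ddiv H=0$,
\begin{equation}\label{comm}
\Delta(\xi\cdot H)=\xi\cdot\Delta H+2\alpha\ddiv H=\xi\cdot\Delta H .
\end{equation}

\begin{lem}\label{L:scalar}
Let $\sigma$ be constant and let $J$ be silent. If $\xi$ has the form \eqref{xi}
and $\xi\cdot\rot J=0$, then $\xi\cdot H=0$.
\end{lem}

\debproof
By \eqref{helm} and \eqref{comm}, $f=\xi\cdot H$ solves
$(\Delta+\ii k\sigma)f=0$ in all of $D$ in the sense of distributions. In
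particular $f$ is smooth near $\supp J$. Hence $f\in H^1(\RR^3)$ and $f=0$ in
$D^e$. As $\partial D$ is Lipschitz, $f\in H^1_0(D)$. It follows that
$\int_D|\nabla f|^2=\ii k\sigma\int_D|f|^2$, and the real part gives $f=0$.
\finproof

For a dipole we have $\xi\cdot\rot(p\,\delta_z)=-\ddiv(\xi(z)\times p\,\delta_z)$.
Consequently
\begin{equation}\label{two}
p\cdot\rot(p\,\delta_z)=0,\qquad (x-z)\cdot\rot(p\,\delta_z)=0 .
\end{equation}
The following lemma converts the resulting constraints on $H$ into information on
$D$.

\begin{lem}\label{L:geom}
Let $p\in\CC^3\setminus\{0\}$ and let $K\subset D$ be compact. Suppose that
$H\in H^1_{\rm loc}(\RR^3\setminus K)^3$ satisfies
$$
\ddiv H=0,\qquad p\cdot H=0,\qquad x\cdot H=0\qquad\mbox{in }\RR^3\setminus K,
$$
that $H=0$ in $D^e$, and that $H$ does not vanish identically on any nonempty open
subset of $D\setminus K$.
\begin{enumerate}
\item[{\rm a)}] If $p$ is real and $K$ is invariant under the rotations about
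$\RR p$, then so is $D$.
\item[{\rm b)}] If $\operatorname{Re}p$ and $\operatorname{Im}p$ are linearly
independent and $K=\{0\}$, then $D$ is a ball centered at $0$.
\end{enumerate}
\end{lem}

\debproof
Wherever $p\times x\ne0$, the two algebraic constraints give
$H=\varphi\;p\times x$, with
$$
\varphi=\frac{H\cdot\overline{p\times x}}{|p\times x|^2}\in H^1_{\rm loc}.
$$
The field $p\times x$ is divergence free. Therefore
\begin{equation}\label{L}
L\varphi=0,\qquad\mbox{where } L=(p\times x)\cdot\nabla .
\end{equation}

a) The operator $L$ generates the rotations about $\RR p$. Hence $\varphi$ and
$|H|$ are invariant under these rotations. By assumption, $\overline D$ is the
union of $K$ and the essential support of $|H|$, so $\overline D$ is invariant.
The same is true of its interior, which is $D$.

b) Write $p=p'+\ii p''$ with $p',p''$ real. Now $p\times x\neq0$ for all real
$x\ne0$, and $L$ is tangent to the spheres $S_r=\{|x|=r\}$. For almost every $r$,
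the restriction of $\varphi$ belongs to $H^1(S_r)$, satisfies \eqref{L}, and
vanishes on $S_r\cap D^e$. Fix such an $r$.

The plane spanned by $p'$ and $p''$ cuts $S_r$ into two open hemispheres. The
function $w=p\cdot x$ maps each of them diffeomorphically onto the interior of an
ellipse in $\CC$, and on each of them
$$
Lw=0,\qquad L\bar w=2\ii\,x\cdot(p'\times p'')\ne0 .
$$
Thus \eqref{L} says that $\varphi$ is a holomorphic function of $w$ on each
hemisphere.

Suppose that $S_r$ meets $D^e$. Then $\varphi$ vanishes on an open part of one
hemisphere, and so on that whole hemisphere. Its trace on the equator is therefore
zero. Since $\varphi\in H^1(S_r)$, its traces on the parallels of the other
hemisphere tend to zero in $L^2$ as the parallels approach the equator. Cauchy's
formula on the images of these parallels gives $\varphi=0$ on the other hemisphere
as well.

It follows that $H=0$ almost everywhere on the union of the spheres $S_r$ that
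meet $D^e$. This union is open, so it does not meet $D$. Hence every sphere $S_r$
that meets $D$ lies in $\overline D$. The union of these spheres is open, so it
lies in $D$. Since $D$ is bounded, connected, and contains $0$, it is a ball
centered at $0$.
\finproof

\subsection{Homogeneous Conductors}

We can now prove the main theorem.

\begin{thm}\label{T:main}
Let $\sigma$ be constant and $k\ge0$. A dipole $p\,\delta_z$ is silent if and only
if one of the following holds.
\begin{enumerate}
\item[{\rm a)}] The moment $p$ is a complex multiple of a real vector $e$, and $D$
is a body of revolution about the line $z+\RR e$.
\item[{\rm b)}] The domain $D$ is a ball centered at $z$.
\end{enumerate}
\end{thm}

\debproof
Both conditions are sufficient, by Lemma \ref{L:GG} and linearity. Conversely, let
the dipole be silent and take $z=0$. By \eqref{two} and Lemma \ref{L:scalar},
$p\cdot H=x\cdot H=0$.

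The field $H$ is not supported at the origin. Otherwise its Fourier transform would
be a polynomial in the dual variable $\eta$, and \eqref{helm} would make the nonzero
linear expression $\eta\times p$ divisible by $|\eta|^2-\ii k\sigma$. Since $H$ is
real analytic in the connected set $D\setminus\{0\}$, it vanishes on no nonempty
open subset of it. We may therefore apply Lemma \ref{L:geom} with $K=\{0\}$. If $p$
is a multiple of a real vector we obtain a), and otherwise we obtain b).
\finproof

The same argument gives the converse of Lemma \ref{L:GG} for distributed sources.

\begin{cor}\label{C:dist}
Let $\sigma$ be constant. Let $J$ be silent and symmetric about a line $\ell$, and
let $D\setminus\supp J$ be connected. Then either $D$ is a body of revolution about
$\ell$, or both the magnetic field and the current vanish outside $\supp J$.
\end{cor}

\debproof
Take $\ell=\RR p$ with $p$ real. The scalar distributions $p\cdot\rot J$ and
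$x\cdot\rot J$ are odd under every reflection in a plane containing $\ell$. They are
therefore invariant under the rotations about $\ell$, and are determined by their
values on rotation invariant test functions. These test functions are even under the
reflections, so both distributions vanish. Lemma \ref{L:scalar} gives
$p\cdot H=x\cdot H=0$. If $H$ is not identically zero in $D\setminus\supp J$, then by
analyticity Lemma \ref{L:geom} a) applies with $K=\supp J$.
\finproof

\subsection{Layered Conductors}

The next theorem covers concentric shells and horizontal strata, cut off by an
arbitrary outer surface. A step function is understood to have finitely many jumps.

\begin{thm}\label{T:layer}
Let $p$ be real and $\ell=z+\RR p$. Suppose that $\sigma$ is a step function of
$p\cdot x$, or a step function of $|x-a|$ for some $a\in\ell$, and that $z$ is not on
an interface. Then $p\,\delta_z$ is silent if and only if $D$ is a body of revolution
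about $\ell$.
\end{thm}

\debproof
Sufficiency is Lemma \ref{L:GG}. Let the dipole be silent and take $p=e_3$. In the
planar case take $z=0$ and $\xi=e_3$. In the spherical case take $a=0$ and $\xi=x$.
Then $\sigma$ and $\varrho$ are almost everywhere limits of uniformly bounded smooth
functions $s$ with $\nabla s$ parallel to $\xi$. By \eqref{helm}, \eqref{comm} and
\eqref{two}, the functions $H_3$ and $x\cdot H$ are smooth solutions of
$(\Delta+\ii k\sigma)f=0$ near $z$. As in Lemma \ref{L:scalar}, both belong to
$H^1_0(D)$.

We first show that $f=\xi\cdot H$ vanishes. In $D\setminus\{z\}$ the field
$F=\xi\times\varrho\rot H$ is locally square integrable and orthogonal to $\xi$, and
\eqref{weak} gives $\ddiv F=-\ii kf$. Hence $\ddiv(sF)=-\ii ksf$. Letting $s$ tend to
$\sigma$, we obtain
$$
-\ii k\sigma f=\ddiv(\xi\times\rot H)=\xi\cdot\Delta H=\Delta f .
$$
This equation also holds near $z$. Testing with $\bar f$ gives $f=0$.

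We next treat the second scalar. For $v\in C_c^\infty(D\setminus\{z\})^3$, an
integration by parts using $\ddiv H=0$ yields
\begin{equation}\label{ibp}
\int s\,\rot H\cdot\rot v=\int s\,\nabla H:\nabla v
+\sum_{i=1}^3\int(\nabla s\cdot\partial_iH)\,v_i .
\end{equation}

In the planar case $H_3=0$, so the last sum vanishes. Letting $s$ tend to $\varrho$,
we find $\ddiv(\varrho\nabla H_i)+\ii kH_i=0$ away from $z$. Since $\varrho$ depends
only on $x_3$, the function $g=x\cdot H=x_1H_1+x_2H_2$ satisfies
$$
\ddiv(\varrho\nabla g)+\ii kg=2\varrho\,\ddiv H=0 .
$$
This holds near $z$ too, and testing with $\bar g$ gives $g=0$.

In the spherical case $x\cdot H=0$, and so $x\cdot\partial_iH=-H_i$. Put $g=H_3$ and
$v=\phi\,e_3$. The last sum in \eqref{ibp} equals
$$
-\int g\phi\,\nabla s\cdot\frac{x}{|x|^2}=\int s\,\ddiv\Big(g\phi\,\frac{x}{|x|^2}\Big).
$$
We use $\ddiv(x/|x|^2)=1/|x|^2$ and let $s$ tend to $\varrho$ to get
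$$
\int_D\varrho\Big(\nabla g+\frac{g\,x}{|x|^2}\Big)\cdot
\Big(\nabla\phi+\frac{\phi\,x}{|x|^2}\Big)=\ii k\int_Dg\phi .
$$
The identity is also true for $\phi$ supported near $z$, because $\varrho$ is
constant there and the added divergence integrates to zero. By a partition of unity
and Hardy's inequality, it holds for all $\phi\in H^1_0(D)$. The choice $\phi=\bar g$
gives $\nabla(|x|g)=0$, and hence $g=0$.

In both cases we now have $p\cdot H=(x-z)\cdot H=0$. It remains to check the
nonvanishing hypothesis of Lemma \ref{L:geom}. Away from $z$ and the interfaces, $H$
is analytic. Suppose that $H$ vanishes on one side of an interface, within a small
ball. We may change $\varrho$ on that side without affecting \eqref{weak}, so $H$
solves a Helmholtz equation with constant coefficient in the ball, and vanishes
there. Thus the set of points near which $H$ vanishes is open and closed in
$D\setminus\{z\}$. It is empty, because $H$ is not supported at $z$, as in the proof
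of Theorem \ref{T:main}. Lemma \ref{L:geom} a) completes the proof.
\finproof

\subsection{A Lower Bound on the Signal}

Suppose that $\partial D$ is smooth, with outward normal $n$. The function
$n\cdot(p\times(x-z))$ is the normal velocity of $\partial D$ under the rotation about
the line of the dipole. It measures the lack of symmetry, and the next result bounds
it linearly by the observed field. Let $G$ be the Dirichlet Green function of
$-\Delta$ in $D$, and let $P(x,z)=-\partial_{n(x)}G(x,z)$ be the Poisson kernel.

\begin{prop}\label{P:bound}
Let $\partial D$ be smooth, let $\sigma$ be constant, and let $k=0$ and $0<\gamma<1$.
There is a constant $C$, depending only on $D$ and $\gamma$, such that the field of
every dipole with real unit moment satisfies
$$
|p\times\nabla_zP(x,z)|\;\big|n(x)\cdot(p\times(x-z))\big|
\le C\,\|H\|_{C^{1,\gamma}(\partial D)},\qquad x\in\partial D .
$$
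The first factor does not vanish identically on any nonempty open part of
$\partial D$.
\end{prop}

\debproof
We may assume that the norm on the right is finite. Let $h$ be the harmonic extension
of $H|_{\partial D}$ to $D$. By Schauder's estimate,
$\|\nabla h\|_{L^\infty(D)}\le C\|H\|_{C^{1,\gamma}(\partial D)}$. By \eqref{helm},
$$
W:=H-h=p\times\nabla_zG(\cdot,z),\qquad \ddiv W=-\ddiv h .
$$
Put $r=x-z$ and $X=\partial_nW=-p\times\nabla_zP$. Then $p\cdot X=0$. Since $W=0$ on
$\partial D$, we also have $n\cdot X=-\ddiv h$ and $r\cdot X=\partial_n(r\cdot W)$
there. By \eqref{two}, $\Delta(r\cdot W)=-2\ddiv h$ in $D$. Comparison with the
solution of $-\Delta\tau=1$, $\tau|_{\partial D}=0$, gives
$|r\cdot X|\le C\|\nabla h\|_{L^\infty(D)}$. The estimate now follows from the identity
$$
\big(n\cdot(p\times r)\big)X=(n\cdot X)\,p\times r+(p\cdot X)\,r\times n
+(r\cdot X)\,n\times p .
$$
If $X$ vanished on an open part of $\partial D$, then $W$ would have zero Cauchy data
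there. It would then vanish in $D\setminus\{z\}$, which its singularity at $z$ excludes.
\finproof

\section{Detection and Excitation}

In this section $\sigma$ is constant. Let $H^p$ be the field of $p\,\delta_z$, and let
$\mathcal S(z)\subset\CC^3$ be the kernel of the linear map $p\mapsto H^p|_{D^e}$.
Theorem \ref{T:main} says that
\begin{equation}\label{S}
\mathcal S(z)=\left\{\begin{array}{ll}
\CC^3&\mbox{if $D$ is a ball centered at $z$},\\
\CC e&\mbox{if not, but $D$ has an axis of revolution $z+\RR e$},\\
\{0\}&\mbox{otherwise}.
\end{array}\right.
\end{equation}

Consider $N$ receivers at points $r_j\in D^e$, recording the field in directions $q_j$.
The response matrix $\mathbf A(z)$ is the $N\times3$ matrix given by
$(\mathbf A(z)p)_j=q_j\cdot H^p(r_j)$. Its range is the signal space used in subspace
methods for dipole localization \cite{MLL}.

\begin{prop}
The rank of $\mathbf A(z)$ is at most $3-\dim\mathcal S(z)$. In every nonempty open set
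$\mathcal O\subset D^e$ one can place three receivers for which equality holds. If there
are silent dipoles at three points that are not collinear, then $D$ is a ball.
\end{prop}

\debproof
The functionals $p\mapsto q\cdot H^p(r)$, with $r\in\mathcal O$ and $q\in\RR^3$, have the
common kernel $\mathcal S(z)$. They therefore span a space of dimension
$3-\dim\mathcal S(z)$, and we may choose a basis among them.

Under the last assumption, $D$ has two distinct axes of revolution by \eqref{S}. Both pass
through the centroid of $D$, and the rotations about them generate all rotations about the
centroid. Since $D$ and $D^e$ are connected, $D$ is a ball.
\finproof

The dual question arises in eddy current testing and in magnetic stimulation: in which
directions can coils in the air drive a current at $z$? Let $k>0$, and consider a coil
current $\rot m$ with $m\in C_c^\infty(\mathcal O)^3$. Its magnetic field is $m+w$, where
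$w\in\bV$ is the unique solution of
\begin{equation}\label{coil}
\int_D\varrho\,\rot w\cdot\rot v=\ii k\int_{\RR^3}(m+w)\cdot v,\qquad v\in\bV .
\end{equation}
The induced electric field in $D$ is $E_m=\varrho\rot w$. In $D$ the field $w$ is
divergence free and solves a Helmholtz equation, so $E_m$ is smooth there.

\begin{prop}
Let $k>0$ and let $\mathcal O\subset D^e$ be nonempty and open. Then
$$
\{E_m(z):m\in C_c^\infty(\mathcal O)^3\}
=\{E\in\CC^3:\ p\cdot E=0\mbox{ for all }p\in\mathcal S(z)\}.
$$
In particular, every electric field vector can be induced at $z$ if and only if $z$ lies on
no axis of revolution of $D$.
\end{prop}

\debproof
We use reciprocity, as in \cite{HH}. Take $v=w$ in \eqref{weak} and $v=H^p$ in
\eqref{coil}. The second choice is legitimate because, by the proof of Lemma \ref{L:exist},
$H^p$ is the sum of an element of $\bV$ and a distribution with compact support in $D$.
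Subtracting the two identities gives
$$
p\cdot E_m(z)=\ii k\int m\cdot H^p .
$$
So $p$ annihilates every $E_m(z)$ if and only if $H^p=0$ in $\mathcal O$, that is,
$p\in\mathcal S(z)$.
\finproof

\section{Silence without Symmetry}

Throughout this section $k=0$. We write $B_r$ for the ball of radius $r$ centered at the
origin, and $U^\nu=\frac1{4\pi|x|}*\nu$ for the Newtonian potential of a measure $\nu$.
We abbreviate $U^{\chi_D}$ to $U^D$.

\subsection{Fields Generated by a Scalar Potential}

For $\xi$ as in \eqref{xi} and any distribution $u$, a direct computation gives
\begin{equation}\label{cc}
\rot\rot(u\xi)=\nabla(\xi\cdot\nabla u+\alpha u)-\xi\,\Delta u .
\end{equation}
Set $V=\xi\cdot\nabla u+\alpha u-\frac\alpha2|x|^2-b\cdot x$.

\begin{lem}\label{L:pot}
Let $J$ be a finite sum of dipoles. Let $u$ vanish in $D^e$ and belong to
$H^2_{\rm loc}(\RR^3\setminus\supp J)$. If $H=\rot(u\xi)$ satisfies
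$\rot H=J+\sigma\chi_D\nabla V$, then $J$ is silent.
\end{lem}

\debproof
The field $H$ is divergence free, vanishes in $D^e$, and has the integrability required in
Definition \ref{D:field}. Equation \eqref{weak} reduces to
$\langle\nabla V,\rot v\rangle_D=0$. Split $V|_D$ into a distribution supported where $v$
is smooth and a function in $H^1(D)$, and extend the latter to $H^1(\RR^3)$. Both parts
contribute zero, because $\rot v$ is divergence free in $\RR^3$ and vanishes outside $D$.
So $H$ is the field of $J$.
\finproof

The conductors will be obtained from the following known result on partial balayage. The
regularity and the property of the normals are due to Gustafsson and Sakai \cite{GS}, and
the inclusions to Sakai \cite{Sakai}.

\begin{lem}\label{L:bal}
Let $\nu\ge0$ be a bounded function supported in $\overline B_R$, let
$|B_r|=\int\nu$, and suppose that $r>2R$. There is an open set $D$ with
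$B_{r-R}\subset D\subset B_{r+R}$ such that $U^\nu\ge U^D$ in $\RR^3$, with equality
outside $D$. Its boundary is real analytic, and the inward normal ray from each boundary
point meets $\overline B_R$.
\end{lem}

The last property implies $x\cdot n>0$ on $\partial D$. Hence $D$ is star-shaped and
satisfies the assumptions of Section 2.

\subsection{Dipoles with the Same Field}

Let $z_1,\dots,z_M$ be distinct points, let $c_1,\dots,c_M$ be nonzero real numbers, and
put $\nu=\sum_jc_j\delta_{z_j}$.

\begin{prop}\label{P:quad}
Let $\sigma$ be constant and let $z_1,\dots,z_M\in D$. The source $p\,\nu$ is silent for
every $p\in\RR^3$ if and only if
\begin{equation}\label{quad}
U^\nu=\lambda U^D\quad\mbox{in }D^e\qquad\mbox{for some }\lambda\ne0 .
\end{equation}
In that case $\sum_jc_j\xi(z_j)\delta_{z_j}$ is silent for every $\xi$ of the form
\eqref{xi}.
\end{prop}

\debproof
Assume \eqref{quad}. After dividing $\nu$ by $\lambda$ we may take $\lambda=1$. The function
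$u=U^\nu-U^D$ vanishes in $D^e$, is locally of class $H^2$ away from the $z_j$, and solves
$-\Delta u=\nu-\chi_D$. By \eqref{cc}, $\rot\rot(u\xi)=\xi\nu+\chi_D\nabla V$. When $k=0$
the field does not depend on the value of the constant $\sigma$, so Lemma \ref{L:pot} shows
that $\xi\nu$ is silent.

Conversely, let $g$ solve $-\Delta g=\nabla\nu$ in $D$ with zero boundary values, and extend
it by zero. If $p\,\nu$ is silent, then its field is $g\times p$, by \eqref{helm} and
uniqueness for the Dirichlet problem. Hence $p\cdot\rot g=\ddiv(g\times p)=0$ in $\RR^3$.
As this holds for every $p$, we have $g=\nabla u$, and we may take $u=0$ in the connected
set $D^e$. In $D$ we have $\nabla(\Delta u+\nu)=0$, and $u$ is of class $H^2$ near
$\partial D$. Thus $-\Delta u=\nu-\lambda\chi_D$ in $\RR^3$ for a constant $\lambda$. Since
$u$ has compact support, $u=U^\nu-\lambda U^D$. Finally $\lambda\ne0$, because $U^\nu$ is
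analytic away from its poles and cannot vanish in $D^e$.
\finproof

Condition \eqref{quad} says that $D$ is a quadrature domain with nodes $z_j$.

\begin{thm}\label{T:twins}
Let $z_1\ne z_2$, and let $c_1,c_2$ be nonzero real numbers with $c_1+c_2\ne0$. There is a
homogeneous star-shaped conductor $D$ with real analytic boundary, containing $z_1$ and
$z_2$, in which the sources
$$
c_1\,\xi(z_1)\,\delta_{z_1}\qquad\mbox{and}\qquad-c_2\,\xi(z_2)\,\delta_{z_2}
$$
have the same field in $D^e$ for every real $\xi$ of the form \eqref{xi}. This field is
nonzero whenever $\xi(z_1)\times(z_1-z_2)\ne0$.
\end{thm}

\debproof
We may suppose that $c_1+c_2>0$. Let $d=\max_j|z_j|$. Spread each positive mass $c_j$
uniformly over the ball of center $z_j$ and radius $\Lambda+2d$. Spread the negative mass,
if there is one, over the ball of center $z_j$ and radius $\Lambda$. The smaller ball lies
in the larger one, so for large $\Lambda$ the resulting density $\tilde\nu$ is nonnegative.
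It is supported in $\overline B_R$ with $R=\Lambda+3d$, and $U^{\tilde\nu}=U^\nu$ outside
$B_R$. For large $t$, Lemma \ref{L:bal} applies to $t\tilde\nu$ and gives a domain
$D\supset\overline B_R$ that satisfies \eqref{quad}. By Proposition \ref{P:quad}, the two
sources have the same field in $D^e$.

Suppose that this field is zero and that $\xi(z_1)\ne0$. By Theorem \ref{T:main}, $D$ is a
body of revolution about the line $z_1+\RR\xi(z_1)$. By \eqref{quad} and analytic
continuation, $U^\nu$ is invariant under the rotations about this line. Its pole $z_2$ must
therefore lie on the line.
\finproof

For instance, take $c_1=c_2$ and $\xi=p$. In the resulting conductor, no magnetic
measurement distinguishes a dipole $p$ at $z_1$ from the dipole $-p$ at $z_2$, whatever the
moment $p$.

\subsection{A Two-Phase Conductor}

Our last result shows that Theorems \ref{T:main} and \ref{T:layer} need some hypothesis on
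$\sigma$.

\begin{thm}\label{T:twophase}
There exist a star-shaped domain $D\ni0$ with real analytic boundary, a compact set
$K\subset D\setminus\{0\}$, and a number $\sigma_1\in(\frac12,1)$ with the following
properties. If $\sigma=\sigma_1$ on $K$ and $\sigma=1$ on $D\setminus K$, then the dipole
$e_3\delta_0$ is silent. The domain $D$ is not a body of revolution about $\RR e_3$.
\end{thm}

\debproof
Let $\nu_0$ be the uniform density on $B_{1/16}$ of total mass $|B_1|$, and put
$u_0=U^{\nu_0}-U^{B_1}$. This function is radial, has negative radial derivative for
$0<|x|<1$, and vanishes outside $B_1$. Let $y=\frac18e_1$, let $T$ be the second order Taylor
polynomial of $u_0$ at $y$, and set
$$
Q=T-\tfrac1{12}|x-y|^2+\tfrac1{100}\eta^2 .
$$
Then
\begin{equation}\label{Q}
\Delta Q=\tfrac12,\qquad\nabla\partial_3Q=-\beta e_3\quad\mbox{with }\beta>0 .
\end{equation}
Fix $\eta<\frac1{64}$ so small that $Q>0$ for $|x-y|\le2\eta$, and $Q<u_0$ for
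$\eta/2\le|x-y|\le2\eta$. Let $\psi=\zeta Q$, where $0\le\zeta\le1$ is smooth, equals one for
$|x-y|\le\eta$, and is supported in $|x-y|<2\eta$.

Let $\tilde u$ minimize $\int_{B_2}\big(\frac12|\nabla v|^2+(1-\nu_0)v\big)$ among the
functions $v\in H^1_0(B_2)$ with $v\ge\psi$. We use the standard facts on the obstacle
problem \cite{KS}. The minimizer is unique, belongs to $W^{2,q}(B_2)$ for all finite $q$,
solves $\Delta\tilde u=1-\nu_0$ where $\tilde u>\psi$, and increases with the obstacle. The
solution for the zero obstacle is $u_0$, so $\tilde u\ge u_0$. Consequently the contact set
is the disjoint union of $\{\tilde u=0\}$ and a compact set $K\subset\{|x-y|\le\eta/2\}$ on
which $\tilde u=Q$. The second derivatives of $\tilde u$ and $Q$ agree almost everywhere on
$K$. With $\nu_1=\nu_0+\frac12\chi_K$, we therefore have
$$
\tilde u\ge0,\qquad-\Delta\tilde u+1-\nu_1=\chi_{\{\tilde u=0\}}\qquad\mbox{in }B_2 .
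$$
Thus $\tilde u$ solves the problem with zero obstacle and with $\nu_1$ in place of $\nu_0$.
If $K$ had measure zero, this would give $\tilde u=u_0$, contrary to $\psi(y)>u_0(y)$. So
$|K|>0$.

Apply Lemma \ref{L:bal} to $\nu_1$, with $R=\frac14$ and $1<r<\frac32$. For the resulting
domain $D$, the function $U^{\nu_1}-U^D$ solves the same problem with zero obstacle in $B_2$,
and hence equals $\tilde u$. Now put
$$
u=U^{|B_1|\delta_0+\frac12\chi_K}-U^D .
$$
By the mean value property, $u=\tilde u$ in $B_2\setminus B_{1/16}$. In particular $u=0$ in
$D^e$ and $u=Q$ on $K$. With $\xi=e_3$ we have $V=\partial_3u-x_3$, and \eqref{cc} gives
$$
\rot\rot(ue_3)=|B_1|\,e_3\delta_0+\chi_D\nabla V+\tfrac12\chi_Ke_3 .
$$
By \eqref{Q}, $\nabla V=-(1+\beta)e_3$ almost everywhere on $K$. The last two terms are
therefore equal to $\sigma\chi_D\nabla V$ if we choose
$$
\sigma_1=1-\frac1{2(1+\beta)} .
$$
Lemma \ref{L:pot} shows that the dipole is silent.

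Since $U^D=U^{\nu_1}$ near infinity, the first moments of $\chi_D$ and $\nu_1$ agree. Hence
$\int_Dx_1=\frac12\int_Kx_1>0$, and the centroid of $D$ is not on $\RR e_3$.
\finproof

\section{Concluding Remarks}

We have determined all silent dipoles of a homogeneous conductor with Lipschitz boundary and
connected exterior, at every frequency. If the conductor is not a body of revolution, the
exterior magnetic field determines the full moment of a dipole whose position is known.

The position is a separate matter. Theorem \ref{T:twins} shows that it need not be
determined, and Proposition \ref{P:quad} identifies the conductors in which two points have
proportional responses at zero frequency. We have not classified all pairs of dipoles with
the same field. In our examples the lines of the two dipoles are coplanar, and we do not know
whether skew lines can occur, or whether such pairs with a nonzero field exist at a positive
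frequency. In Theorem \ref{T:twophase} the second phase does not surround the source. The
case of nested compartments with arbitrary interfaces, the source being in the innermost one,
is not decided here.

\end{document}
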